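\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\IND}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tp}{^{\mathsf{T}}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bm}{\boldsymbol{m}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
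\title{Zero-Error Coding and Zero-Rate Error Exponents\\ of the Gel'fand-Pinsker Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study finite-alphabet channels whose random states are known non-causally to the encoder, at the low-rate end of the reliability function. Two questions are settled.
First, we give a single-letter necessary and sufficient condition for the zero-error capacity without feedback to be positive: for every state $s$ there must be an input $x$ such that for every state $s'$ there is an input $x'$ for which $(s,x)$ and $(s',x')$ have no common output. The result extends to every list size, and the same condition decides whether the zero-rate error exponent is infinite. The codes are built from a hat-guessing strategy.
Second, we prove that when the zero-rate exponent is finite, no algorithm can compute it, even to within an arbitrarily large additive constant, and even for channels with positive rational transition probabilities. The same holds for the optimal error exponent of sending a single bit. Thus Shannon's positivity criterion has a counterpart for the Gel'fand-Pinsker channel, whereas the Chernoff formula for two codewords and Berlekamp's zero-rate formula have no computable counterparts.
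\end{abstract}

\section{Introduction}

The capacity of a memoryless channel whose state sequence is revealed in advance to the encoder was found by Gel'fand and Pinsker \cite{GP}. Its error exponents are less well understood. Random coding exponents were obtained by Somekh-Baruch and Merhav \cite{SM} and by Moulin and Wang \cite{MW}, and an upper bound of the sphere-packing type by Tyagi and Narayan \cite{TN}. Tamir and Merhav \cite{TM} turned to low rates, where random coding is weak, and derived typical-random-code exponents and expurgated exponents. They did not give a converse that is valid for all codes.

For a discrete memoryless channel (DMC) without states, the limit of low rates is completely understood. The zero-error capacity is positive if and only if two inputs have no common output \cite{Shannon}. If there are no such inputs, then the best exponent for two messages is the largest Chernoff distance between two inputs, and by Berlekamp's theorem the expurgated exponent is tight at rate zero \cite{SGB}. The results of \cite{TM} raise the question of what becomes of these statements when the encoder knows the states. That question is the subject of this paper.

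Zero-error coding for the Gel'fand-Pinsker channel was studied by Bracher and Lapidoth \cite{BL}, who solved the problem with noiseless feedback. They also showed that, unlike in a DMC, the zero-error capacity can be positive with feedback and zero without it. To our knowledge, no necessary and sufficient condition for positivity without feedback was known. We give one in Theorem \ref{T1}, for every list size. The difficulty is that the input sent for one message under a state sequence $\bs$ must be distinguishable from the input sent for another message under \emph{every} state sequence $\bs'$, and neither input may depend on the other's states. Our encoder guesses the competing states, in such a way that at least one guess is always right. Such guesses exist by a known result on hat-guessing games \cite{BHKL,ABST}. The same construction determines the zero-rate exponent up to a factor and an additive term that depend only on the state distribution (Theorem \ref{T2}).

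One might hope to sharpen this to an exact formula. Theorem \ref{T3} shows that this is impossible: approximating the zero-rate exponent, or the exponent of a single bit, is at least as hard as the halting problem. The proof starts from the undecidability theorem of Bowen, Chapman, Lubotzky and Vidick for finite permutation actions \cite{BCLV,BCV}, which builds on \cite{JNVWY}. We construct a channel for which every good encoder must, essentially, retransmit permuted copies of its state sequence, with permutations that satisfy prescribed relations. To extract the permutations we use the theorem of Friedgut, Kalai and Naor \cite{FKN}, in the manner of the dictatorship tests of complexity theory \cite{OD}.

Earlier uncomputability results in information theory include those for channels with memory \cite{EP} and for networks \cite{Li}. Boche and Deppe \cite{BD} proved that the reliability function of a DMC is not computable in a different sense. There, the transition probabilities are arbitrary computable reals, and the algorithm must also find the interval of rates on which the function is finite. Our channels are memoryless and point-to-point, they are given exactly by positive rational numbers, and their exponents are finite.

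The outline is as follows. Section 2 fixes the notation. Section 3 presents the result on zero-error coding, and Section 4 the results on error exponents. Theorems \ref{T1} and \ref{T2} are proved in Section 5, and Theorem \ref{T3} in Section 6. Three lemmas are proved in the appendices.

\section{Notation Conventions}

Alphabets are finite and are written in calligraphic letters. Vectors of length proportional to the block length are written in bold face. We write $[n]=\{1,\ldots,n\}$ and $[a]_+=\max\{a,0\}$, and $\IND\{\cdot\}$ is an indicator. Rates and exponents are in bits; $\log$ is to the base 2 and $\ln$ is the natural logarithm. The Euclidean norm is $\|\cdot\|$ and the maximum norm is $\|\cdot\|_\infty$.

A \emph{signed unit vector} has one entry equal to $\pm1$ and all other entries zero. A \emph{signed permutation matrix} is a square matrix whose rows and columns are signed unit vectors. The \emph{row sums} of a matrix are the sums of the absolute values of the entries in its rows. For a symmetric matrix, the largest row sum bounds the operator norm.

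\section{Zero-Error Coding}

\subsection{Setting and Objectives}

A Gel'fand-Pinsker channel consists of a state distribution $P_S$ on $\cS$ and a transition matrix $W(y|x,s)$ from $\cX\times\cS$ to $\cY$. We assume that $|\cS|\ge2$ and $p_{\min}=\min_sP_S(s)>0$. The states are i.i.d., and $W(\by|\bx,\bs)=\prod_iW(y_i|x_i,s_i)$. An encoder with $M$ messages and block length $n$ is a map $f:[M]\times\cS^n\to\cX^n$. The decoder sees only $\by$, and there is no feedback.

Let $\cV=\cS\times\cX$. For $v=(s,x)\in\cV$, write $W(y|v)=W(y|x,s)$ and
\[
\cY(v)=\{y:\ W(y|v)>0\}.
\]
A message $m$ is \emph{compatible} with $\by$ if $W(\by|f(m,\bs),\bs)>0$ for some $\bs$. The encoder is a \emph{zero-error code with list size $\ell$} if every $\by$ is compatible with at most $\ell$ messages. If $M_\ell(n)$ is the largest number of messages of such a code, then
\[
C_{0,\ell}=\limsup_{n\to\infty}\frac1n\log M_\ell(n).
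\]
The zero-error capacity is $C_0=C_{0,1}$. Our objective is to decide when these quantities are positive.

\subsection{Main Result}

Let
\begin{equation}\label{n0}
\nu=\lceil 2|\cS|\ln|\cS|\rceil,\qquad n_0=\nu(\nu+1).
\end{equation}
The following theorem is proved in Section 5.

\begin{theorem}\label{T1}
Consider the setting of Subsection 3.1.
\begin{enumerate}
\item $C_0>0$ if and only if
\begin{equation}\label{crit}
\forall s\ \ \exists x\ \ \forall s'\ \ \exists x':\qquad \cY(s,x)\cap\cY(s',x')=\emptyset .
\end{equation}
In that case, one bit can be sent without error in $n_0$ channel uses, so that $C_0\ge1/n_0$.
\item More generally, for every $\ell\ge1$, $C_{0,\ell}>0$ if and only if
\begin{equation}\label{critl}
\forall s_1\ \exists x_1\ \cdots\ \forall s_{\ell+1}\ \exists x_{\ell+1}:\qquad \bigcap_{j=1}^{\ell+1}\cY(s_j,x_j)=\emptyset .
\end{equation}
If \eqref{critl} fails, then $M_\ell(n)=\ell$ for every $n$.
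\end{enumerate}
\end{theorem}

\noindent\textbf{Discussion.} The necessity of \eqref{crit} is elementary, and goes back to the argument by which \cite{BL} shows that feedback matters. The content of the theorem is sufficiency.

The order of the quantifiers reflects the resources of the encoder. In each of the following cases, the zero-error capacity is positive exactly when $\cY(s,x)\cap\cY(s',x')=\emptyset$ holds with the indicated prefix.
\begin{center}
\begin{tabular}{ll}
no state information \cite{Shannon} & $\exists x\ \exists x'\ \forall s\ \forall s'$\\
non-causal state information (Theorem \ref{T1}) & $\forall s\ \exists x\ \forall s'\ \exists x'$\\
non-causal state information and feedback \cite{BL} & $\forall s\ \forall s'\ \exists x\ \exists x'$
\end{tabular}
\end{center}

Although \eqref{crit} is a single-letter condition, long blocks may be needed. Let $q\ge3$, $\cS=[q]$ and $\cX=[q]\times\{0,1\}$. Declare $(s,(a,t))$ and $(s',(a',t'))$ to be distinguishable if $t\ne t'$ and at least one of $a=s'$, $a'=s$ holds. This defines a channel, if every other pair of letters (including a letter paired with itself) is given a common output of its own. Condition \eqref{crit} holds, with $x'=(s,1-t)$. For any two messages, and independent uniform $\bs$ and $\bs'$, the expected number of distinguishable positions is at most $2n/q$. Hence one bit needs at least $|\cS|/2$ channel uses. If the encoder knew the states only causally, the same averaging could be applied to one position at a time, and no block length would suffice.

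The theorem does not give the value of $C_0$ when it is positive. That problem contains the Shannon capacity of graphs.

\section{Error Exponents at Rate Zero}

\subsection{Setting and Objectives}

Let $P_{\rm e}(n,M)$ be the smallest average error probability of a code with block length $n$ and $M$ equiprobable messages. Randomized encoders, such as those of \cite{TM}, do not reduce it, because for a fixed decoder one may choose the best input for each $(m,\bs)$. Define
\[
E_M=\liminf_{n\to\infty}-\frac1n\log P_{\rm e}(n,M),\qquad
E(R)=\liminf_{n\to\infty}-\frac1n\log P_{\rm e}(n,\lceil2^{nR}\rceil),
\]
and $E(0^+)=\lim_{R\downarrow0}E(R)$. Discarding the worst messages of a code does not increase its error probability, and so
\begin{equation}\label{order}
E(0^+)\le E_M\le E_2\qquad\text{for all }M\ge2 .
\end{equation}
Our objective is to find out how far these exponents can be determined. All results and proofs below remain valid with $\limsup$ in place of $\liminf$.

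\subsection{Main Results}

Let $d_{\rm B}(v,v')=-\log\sum_y\sqrt{W(y|v)W(y|v')}\in[0,\infty]$ be the Bhattacharyya distance, and let
\[
d^*=\min_s\ \max_x\ \min_{s'}\ \max_{x'}\ d_{\rm B}\big((s,x),(s',x')\big).
\]
Condition \eqref{crit} says that $d^*=\infty$. The next result is proved in Section 5.

\begin{theorem}\label{T2}
For every Gel'fand-Pinsker channel,
\[
\frac{d^*}{2n_0}-\frac12\log|\cS|\ \le\ E(0^+)\ \le\ E_2\ \le\ 2d^*+\log\frac1{p_{\min}} .
\]
In particular, $E(0^+)$ and all the $E_M$ are infinite if \eqref{crit} holds, and finite otherwise.
\end{theorem}

So it is easy to decide whether the exponents are finite. Their values are a different matter, as shown by the following theorem, which is proved in Section 6.

\begin{theorem}\label{T3}
There is an algorithm that receives a Turing machine $\mathsf M$ and a positive integer $K$, and outputs a rational number $E^*$ and a Gel'fand-Pinsker channel, with equiprobable states and positive rational transition probabilities, such that:
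\begin{enumerate}
\item If $\mathsf M$ halts, then $E(0^+)\ge E^*+K$.
\item If $\mathsf M$ does not halt, then $E_2\le E^*$.
\end{enumerate}
Consequently, by \eqref{order}, none of $E(0^+),E_2,E_3,\ldots$ can be approximated on this class of channels by an algorithm, to within any fixed additive constant.
\end{theorem}

\noindent\textbf{Discussion.} Consider any expression for the zero-rate exponent that can be evaluated numerically. By Theorem \ref{T3}, there are channels on which it is wrong by an arbitrarily large amount. In particular, no refinement of the expurgated bound of \cite{TM}, by a better ensemble or a better decoder, can be both computable and tight at rate zero for all channels. Since the non-halting machines cannot be enumerated, there is also no algorithm that produces, for every channel, a sequence of upper bounds converging to $E(0^+)$, however slowly.

The state information is the cause of this behavior. Without it, the channel is an ordinary DMC, and $E_2$ and $E(0^+)$ are given by the formulas of \cite{SGB}.

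The theorem concerns the class of all finite channels, and the alphabets grow with $\mathsf M$. It does not exhibit one channel whose exponent is an uncomputable number, and it does not exclude formulas for special families, such as the Gaussian dirty-paper channel.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

\subsection{Preparatory Steps}

\noindent\textbf{1. Hat guessing}

The first lemma says that the hat-guessing game on a large complete bipartite graph can be won. This is due to Butler, Hajiaghayi, Kleinberg and Leighton \cite{BHKL}, and polynomial bounds are due to Alon, Ben-Eliezer, Shangguan and Tamo \cite{ABST}. A proof of the form that we need is given in Appendix A.

\begin{lemma}\label{hat}
Let $q\ge2$ and $\nu=\lceil2q\ln q\rceil$. There are maps $\phi:[q]^{\nu}\to[q]^{\nu^2}$ and $\psi:[q]^{\nu^2}\to[q]^{\nu}$ such that for all $\alpha\in[q]^\nu$ and $\beta\in[q]^{\nu^2}$, either $\phi(\alpha)_i=\beta_i$ for some $i$, or $\psi(\beta)_i=\alpha_i$ for some $i$.
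\end{lemma}

\noindent\textbf{2. Removing the dependence on the competing states}

In \eqref{critl}, the input $x_j$ may depend on $s_1,\ldots,s_{j-1}$. The next lemma removes this dependence.

\begin{lemma}\label{remove}
Let $L\ge2$, and let $\cG\subseteq\cV^L$ be invariant under permutations of the $L$ components. Suppose that
\begin{equation}\label{alt}
\forall s_1\ \exists x_1\ \cdots\ \forall s_L\ \exists x_L:\qquad \big((s_1,x_1),\ldots,(s_L,x_L)\big)\in\cG .
\end{equation}
Then there are $n$ and maps $f_1,\ldots,f_L:\cS^n\to\cX^n$ such that for all $\bs_1,\ldots,\bs_L\in\cS^n$, the inputs $\bx_j=f_j(\bs_j)$ satisfy
\begin{equation}\label{win}
\big((s_{1,i},x_{1,i}),\ldots,(s_{L,i},x_{L,i})\big)\in\cG\quad\text{for at least one } i\in[n].
\end{equation}
For $L=2$, one may take $n=n_0$.
\end{lemma}

\begin{proof}
An \emph{information pattern} is a tuple $(J_1,\ldots,J_L)$ of sets with $j\in J_j\subseteq[L]$. The \emph{view} of encoder $j$ is $(\bs_{j'})_{j'\in J_j}$. Call the pattern \emph{solvable} if, for some $n$, \eqref{win} can be guaranteed with each $\bx_j$ a function of the view of encoder $j$. We show that every pattern is solvable, by downward induction on $\sum_j|J_j|$. The lemma is the case $J_j=\{j\}$.

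Suppose first that the sets $J_j$ form a chain under inclusion. This includes the base case $J_1=\cdots=J_L=[L]$. Order the encoders so that the sets increase. Then each encoder sees its own state and those of all its predecessors. By \eqref{alt} and the symmetry of $\cG$, the pattern is solvable with $n=1$.

Otherwise, there are $a,b$ such that neither of $J_a,J_b$ contains the other. Let pattern I be obtained by replacing $J_b$ with $J_a\cup J_b$, and pattern II by replacing $J_a$ with $J_a\cup J_b$. Both are solvable by the induction hypothesis, and after padding we may assume that their solutions have the same length $n'$. Choose $q$ so that the possible views of $a$ in a block of length $n'$, and those of $b$, can each be identified with a subset of $[q]$. Take $\nu,\phi,\psi$ from Lemma \ref{hat}.

Use $\nu+\nu^2$ blocks of length $n'$. Let $\alpha\in[q]^\nu$ list the views of $a$ in the first $\nu$ blocks, and let $\beta\in[q]^{\nu^2}$ list the views of $b$ in the last $\nu^2$ blocks. Thus $a$ knows $\alpha$, and $b$ knows $\beta$.
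\begin{itemize}
\item In the $i$-th of the first $\nu$ blocks, all encoders follow the solution of pattern I. Encoder $b$ takes the states that it lacks from the guess $\psi(\beta)_i$.
\item In the $i$-th of the last $\nu^2$ blocks, all encoders follow the solution of pattern II. Encoder $a$ takes the states that it lacks from the guess $\phi(\alpha)_i$.
\end{itemize}
A guess that is not a possible view is replaced by an arbitrary view. By Lemma \ref{hat}, the guess is right in at least one block. In that block the inputs are exactly those of a solution, so \eqref{win} holds.

For $L=2$ and $J_j=\{j\}$, patterns I and II are chains. Hence $n'=1$ and $q=|\cS|$, which gives $n=n_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Let $L=\ell+1$. Suppose that \eqref{critl} fails. Then there is a rule that chooses each $s_j$ as a function of $x_1,\ldots,x_{j-1}$, so that $\bigcap_j\cY(s_j,x_j)\ne\emptyset$ for all $x_1,\ldots,x_L$. Given an encoder with at least $L$ messages, define $\bs_1,\bx_1,\ldots,\bs_L,\bx_L$ successively: $\bs_j$ is obtained by applying the rule in every position, and $\bx_j=f(j,\bs_j)$. In every position the $L$ letters have a common output. Hence some $\by$ is compatible with $L$ messages, and $M_\ell(n)=\ell$.

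Now suppose that \eqref{critl} holds. Apply Lemma \ref{remove}, with $\cG$ the set of $L$-tuples that have no common output. For $\ell=1$, the pair $f_1,f_2$ is a zero-error code of length $n_0$, and repeating it gives $C_0\ge1/n_0$.

For general $\ell$, draw $M$ words independently and uniformly from $[L]^N$. The probability that some $L$ of them have no position in which they are all different is at most $M^L(1-L!/L^L)^N$. This is less than 1 for an $M$ that grows exponentially with $N$. Fix a choice of words for which the event does not occur. To send the word $(j_1,\ldots,j_N)$, apply $f_{j_i}$ in the $i$-th block. Any $L$ messages have a block in which they use $f_1,\ldots,f_L$ in some order. Whatever their state sequences are, they have no common output in that block. Hence $C_{0,\ell}>0$. \qed

\subsection{Proof of Theorem \ref{T2}}

For the upper bound, take an encoder with two messages. Let $\bs$ be the constant sequence whose letter attains the outer minimum in $d^*$, and let $\bx=f(1,\bs)$. Let $s_i'$ attain the inner minimum for $(s_i,x_i)$, and let $\bx'=f(2,\bs')$. In every position the Bhattacharyya distance is at most $d^*$. By the Cauchy-Schwarz inequality, any two distributions satisfy $\sum\min\{P,P'\}\ge\frac12(\sum\sqrt{PP'})^2$. Hence
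\[
P_{\rm e}(n,2)\ge\tfrac14\,p_{\min}^n\,2^{-2nd^*}.
\]

For the lower bound, apply Lemma \ref{remove} with $L=2$ and $\cG=\{(v,v'):d_{\rm B}(v,v')\ge d^*\}$. Blocks of length $n_0$ then form a DMC with two inputs, $W_j(\by)=\sum_{\bs}P_S(\bs)W(\by|f_j(\bs),\bs)$, and
\[
\sum_{\by}\sqrt{W_1(\by)W_2(\by)}\le2^{-d^*}\sum_{\bs,\bs'}\sqrt{P_S(\bs)P_S(\bs')}\le|\cS|^{n_0}2^{-d^*}.
\]
By the Gilbert-Varshamov bound, there are binary codes of positive rate with any relative distance below $1/2$. Using them on this DMC, the union-Bhattacharyya bound gives $n_0E(0^+)\ge\frac12(d^*-n_0\log|\cS|)$. \qed

\section{Proof of Theorem \ref{T3}}

\subsection{Preparatory Steps}

\noindent\textbf{1. An undecidable problem}

Consider a finitely generated free group with identity $e$. Let $\Omega$ be the set of its elements of length at most some positive integer, and let $\cF$ be a family of subsets of $\Omega$. An \emph{action} on $[n]$ is a homomorphism $\sigma$ from the group to the permutations of $[n]$; it amounts to an arbitrary choice of one permutation per generator. A point $i\in[n]$ \emph{passes} if
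\[
\{w\in\Omega:\ \sigma(w)i=i\}\in\cF .
\]

\begin{theoremA}[\cite{BCLV,BCV}]
There is an algorithm that receives a Turing machine $\mathsf M$, and outputs such a pair $(\Omega,\cF)$ and a rational $\lambda>0$, with the following properties. If $\mathsf M$ halts, there is a finite action in which every point passes. If $\mathsf M$ does not halt, then in every action on $[n]$, for every $n$, at least $\lambda n$ points fail.
\end{theoremA}

This is the composition of \cite[Theorem 1.1]{BCV} with the reduction from tailored games to subgroup tests in \cite{BCLV}. A subgroup test is defined there as a distribution over finitely many challenges, each of which inspects finitely many words. We take $\Omega$ to contain all these words, and $\cF$ to be the subsets that pass every challenge of positive probability. We may assume $\cF\ne\emptyset$, since otherwise $\mathsf M$ is known not to halt.

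\medskip
\noindent\textbf{2. A bilinear form}

Let $k=|\Omega|$. A \emph{color} is a triple $c=(F,\kappa,\kappa')$, where $F\in\cF$, $\kappa,\kappa'\in\{1,2,3\}^\Omega$, and $\kappa_w\ne\kappa'_w$ for all $w\notin F$. Let $\Lambda$ be the set of colors. A \emph{rule} is a tuple $(w,w',h,\Lambda_1,\Lambda_2)$ with $w,w',h\in\Omega$ and $\Lambda_1,\Lambda_2\subseteq\Lambda$. We use the following rules:
\begin{itemize}
\item[(R1)] $(w,w,e,\{c:\kappa'_w=l\},\{c:\kappa_w=l\})$, for $w\in\Omega$ and $l\in\{1,2,3\}$;
\item[(R2)] $(w,hw,h,\Lambda,\Lambda)$, for every generator $h$ and every $w$ with $w,hw\in\Omega$;
\item[(R3)] $(e,w,e,\{c:w\in F\},\{c:w\in F\})$, for $w\in\Omega$.
\end{itemize}
Number the rules by $r=1,2,\ldots$. Let $I_{w,w'}$ be the $\Omega\times\Omega$ matrix with a 1 in entry $(w,w')$ and zeros elsewhere, and define
\begin{equation}\label{B}
B(c)=\sum_r3^r\Big(\IND\{c\in\Lambda_{1,r}\}\,I_{w_r,w'_r}-\IND\{c\in\Lambda_{2,r}\}\,I_{e,h_r}\Big).
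\end{equation}
Let $b\ge1$ be an integer that bounds the row sums of $B(c)$ and $B(c)\tp$ for all $c$.

A \emph{port} is a pair $p=(w,j)\in\cP=\Omega\times\{0,1\}$, and $j$ is its \emph{track}. Fix a bijection $\iota:\cP\to\{0,\ldots,2k-1\}$. With $C$ the absolute constant of Lemma \ref{fkn} below, let
\[
H=(k+1)^{2k},\qquad G=9Cbk,\qquad a_p=G\big(H+(k+1)^{\iota(p)}\big),\qquad d_j=\sum_{w\in\Omega}a_{(w,j)} .
\]
Define the symmetric integer matrices
\[
A(c)=\operatorname{diag}(a_p)_{p\in\cP}+\begin{pmatrix}0&B(c)\\ B(c)\tp&0\end{pmatrix},\qquad D=\operatorname{diag}(d_0,d_1),
\]
where the blocks correspond to the two tracks. The row sums of $A(c)$ are at most $\mu=3GH$. For $\bc\in\Lambda^n$, let $A_{\bc}$ be block diagonal with blocks $A(c_1),\ldots,A(c_n)$, indexed by $[n]\times\cP$. Let $D_n$ be block diagonal with $n$ blocks $D$, indexed by $[n]\times\{0,1\}$.

\begin{lemma}\label{complete}
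Let $\sigma$ be an action on $[N]$ in which every point passes. There is $\bc\in\Lambda^N$ such that for all $\bu,\bu'\in\{\pm1\}^{[N]\times\{0,1\}}$, the vectors given by $z_{i,(w,j)}=u_{\sigma(w)i,j}$ and $z'_{i,(w,j)}=u'_{\sigma(w)i,j}$ satisfy
$\bz\tp A_{\bc}\bz'=\bu\tp D_N\bu'$.
\end{lemma}

\begin{proof}
For each $w$, label the points by $\kappa_w(i)\in\{1,2,3\}$ so that $i$ and $\sigma(w)i$ have different labels unless they coincide. This can be done on each cycle of $\sigma(w)$. Let $c_i$ consist of the set $\{w\in\Omega:\sigma(w)i=i\}$, the labels $\kappa_w(i)$, and the labels $\kappa'_w(i)=\kappa_w(\sigma(w)i)$.

For each rule $(w,w',h,\Lambda_1,\Lambda_2)$, the permutation $\sigma(w)$ maps $\{i:c_i\in\Lambda_1\}$ onto $\{i:c_i\in\Lambda_2\}$, and $\sigma(w')i=\sigma(h)\sigma(w)i$ on the first set. Therefore
\[
\sum_{i:\,c_i\in\Lambda_1}z_{i,(w,0)}z'_{i,(w',1)}=\sum_{i:\,c_i\in\Lambda_2}z_{i,(e,0)}z'_{i,(h,1)},
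\]
and likewise with $\bz$ and $\bz'$ exchanged. So the off-diagonal blocks contribute zero. Since each $\sigma(w)$ is a permutation, the diagonal contributes $\bu\tp D_N\bu'$.
\end{proof}

\noindent\textbf{3. A converse to Lemma \ref{complete}}

Let $\bU$ be uniform on a cube $\{\pm1\}^{n'}$. The \emph{linear part} of a real function $h$ on the cube is the vector $\bE[h(\bU)\bU]$. Its norm is at most 1 if $|h|\le1$. The following variant of the Friedgut-Kalai-Naor theorem is proved in Appendix A.

\begin{lemma}\label{fkn}
There is an absolute integer constant $C\ge1$ with the following property. Let $h,h':\{\pm1\}^{n'}\to[-1,1]$ have linear parts $t,t'$, and let $\delta=1-t\tp t'$. Then there is a signed unit vector $\xi$ such that $\|t-\xi\|^2$, $\|t-\xi\|_\infty$, $\|t'-\xi\|^2$ and $\|t'-\xi\|_\infty$ are all at most $C\delta/3$.
\end{lemma}

It is used in Appendix B to prove the main technical step.

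\begin{lemma}\label{rigid}
Suppose that $\mathsf M$ does not halt, and let $\epsilon=\lambda/(10kG)$. Let $n\ge1$, $\bc\in\Lambda^n$, and $f,f':\{\pm1\}^{[n]\times\{0,1\}}\to[-1,1]^{[n]\times\cP}$. Let $T=\bE[f(\bU)\bU\tp]$ and $T'=\bE[f'(\bU)\bU\tp]$. Then there is a signed permutation matrix $Q$ such that
\[
\tr\big[(T\tp A_{\bc}T'-D_n)Q\big]>\epsilon n .
\]
\end{lemma}

\subsection{Derivation}

\noindent\textbf{Step 1: A score for pairs of letters}

Let $\theta=\epsilon/(7k\mu)$ and $\tau=\theta^2$. We may assume $\lambda\le1$, so $\theta<1/2$. A state letter is
\[
s=(u,\gamma)\in\cS=\{\pm1\}^{\{0,1\}}\times\{-1,0,1\}^{\cP}.
\]
An input letter, apart from a tag that is added in Step 4, is
\[
(c,z,\hat\gamma)\in\cX_0=\Lambda\times\{\pm1\}^{\cP}\times\{-1,0,1\}^{\cP}.
\]
For $v=(u,\gamma,c,z,\hat\gamma)$ and $v'=(u',\gamma',c',z',\hat\gamma')$, define
\[
g_0(v,v')=\sum_{p=(w,j)\in\cP}\Big[\big(u_j\hat\gamma'_p-\theta|\hat\gamma'_p|\big)-\big(z_p\gamma'_p-\theta|\gamma'_p|\big)\Big],
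\]
and the symmetric, rational-valued \emph{score}
\begin{align}
g(v,v')={}&u\tp Du'-\tfrac12z\tp\big[A(c)+A(c')\big]z'-20k\mu\,\IND\{c\ne c'\}\nonumber\\
&+\mu\big[g_0(v,v')+g_0(v',v)\big].\label{score}
\end{align}
The first two terms express the identity of Lemma \ref{complete}. The third penalizes colors that depend on the states. The last penalizes components of $z$ that are biased.

For maps $\Phi,\Phi':\cS^n\to\cX_0^n$, let $g_{\Phi,\Phi'}(\bs,\bs')$ be the sum over $i\in[n]$ of the scores of $v_i=(s_i,\Phi(\bs)_i)$ and $v_i'=(s_i',\Phi'(\bs')_i)$.

\medskip
\noindent\textbf{Step 2: The score when $\mathsf M$ halts}

We claim that there are $N$ and $\Phi:\cS^N\to\cX_0^N$ with
\begin{equation}\label{yes}
g_{\Phi,\Phi}(\bs,\bs')=0\qquad\text{for all }\bs,\bs' .
\end{equation}
Take $\sigma$ from Theorem A and $\bc,\bz$ from Lemma \ref{complete}, and set $\hat\gamma_{\sigma(w)i,p}=\gamma_{i,p}$ for $p=(w,j)$. After summing over positions, the first two terms of \eqref{score} cancel by Lemma \ref{complete}, and the third is zero. In the sum of $g_0$, the first parenthesis at position $\sigma(w)i$ equals the second parenthesis at position $i$, for each port $p=(w,j)$. This proves \eqref{yes}.

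\medskip
\noindent\textbf{Step 3: The score when $\mathsf M$ does not halt}

We claim that for every $n$ and all $\Phi,\Phi'$,
\begin{equation}\label{no}
\min_{\bs,\bs'}g_{\Phi,\Phi'}(\bs,\bs')\le-\tau n .
\end{equation}
We construct random state sequences $(\bU,\bg)$ and $(\bU',\bg')$ whose expected score is at most $-\tau n$. Let $\bU$ be uniform. For a signed permutation matrix $Q$, to be chosen at the end, obtain $\bU'$ from $Q\bU$ by flipping each component independently with probability $(1-\theta)/2$. Then $\bU'$ is also uniform. The vectors $\bg$, $\bg'$ and the pair $(\bU,\bU')$ will be mutually independent. Denote the components of $\Phi(\bU,\bg)$ by $C_i,Z_{i,p},\hat\gamma_{i,p}$, and those of $\Phi'(\bU',\bg')$ by the same letters with primes.

\emph{The laws of $\bg$ and $\bg'$.} For $\bm\in[-1,1]^{[n]\times\cP}$, let $P_{\bm}$ be the product distribution whose component $\rho$ equals $\operatorname{sgn}(m_\rho)$ with probability $[|m_\rho|-\theta]_+$, and equals zero otherwise. Let $\bg\sim P_{\bm'}$ and $\bg'\sim P_{\bm}$. The resulting map $(\bm,\bm')\mapsto(\bE\bZ,\bE\bZ')$ is a continuous map of a cube to itself, and it does not depend on $Q$. By Brouwer's theorem, we can fix $\bm,\bm'$ such that
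\[
\bm=\bE\bZ,\qquad \bm'=\bE\bZ' .
\]

\emph{The last term of \eqref{score}.} We have $|\bE[U_{i,j}|\bU',\bg']|=\theta$, and $\hat\gamma'_{i,p}$ is a function of $(\bU',\bg')$. Hence $\bE[U_{i,j}\hat\gamma'_{i,p}-\theta|\hat\gamma'_{i,p}|]\le0$. Since $\bZ$ is independent of $\bg'$,
\[
\bE\big[Z_\rho\gamma'_\rho-\theta|\gamma'_\rho|\big]=[|m_\rho|-\theta]_+^2\ge\tfrac12m_\rho^2-\theta^2 .
\]
The same holds with the two sides exchanged. There are $2kn$ indices $\rho$, so the expected total of the last term is at most
\begin{equation}\label{last}
-\frac\mu2\big(\|\bm\|^2+\|\bm'\|^2\big)+4k\mu\theta^2n .
\end{equation}

\emph{The colors.} Let $h=\sum_lh_l$ and $h'=\sum_lh'_l$ be real functions on the cube, expanded into homogeneous multilinear parts of degree $l$. Since $\bE[h'_l(\bU')|\bU]=\theta^lh'_l(Q\bU)$, and $Q$ preserves degrees,
\begin{equation}\label{noise}
\bE[h(\bU)h'(\bU')]=\sum_{l\ge0}\theta^l\,\bE[h_l(\bU)h'_l(Q\bU)].
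\end{equation}
Applying this to conditional expectations given $\bU$ and $\bU'$, we see that a function of $(\bU,\bg)$ and a function of $(\bU',\bg')$ have correlation coefficient at most $\theta$. Thus, for each $i$ and $c$,
\[
\bE\big[(\IND\{C_i=c\}-\IND\{C'_i=c\})^2\big]\ge(1-\theta^2)\operatorname{Var}\big(\IND\{C_i=c\}\big).
\]
Let $c_i$ be a most likely value of $C_i$. It does not depend on $Q$. Summing over $c$ gives
\[
2\pr\{C_i\ne C'_i\}\ge\tfrac12\Big(1-\sum_c\pr\{C_i=c\}^2\Big)\ge\tfrac12\pr\{C_i\ne c_i\},
\]
and hence $\pr\{(C_i,C_i')\ne(c_i,c_i)\}\le5\pr\{C_i\ne C_i'\}$.

Always $|z\tp A(c)z'|\le2k\mu$. So replacing both colors by $c_i$ in the second term of \eqref{score} changes its expectation by at most $20k\mu\pr\{C_i\ne C_i'\}$. The expected total of the second and third terms is therefore at most $-\bE[\bZ\tp A_{\bc}\bZ']$.

\emph{The main terms.} Let $f(\bU)=\bE[\bZ|\bU]$ and $f'(\bU')=\bE[\bZ'|\bU']$, and let $T,T'$ be as in Lemma \ref{rigid}. These do not depend on $Q$ either. In \eqref{noise}, we bound the terms with $l\ge2$ by the Cauchy-Schwarz inequality and Parseval's identity, and obtain
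\[
\bE[\bZ\tp A_{\bc}\bZ']\ge\bm\tp A_{\bc}\bm'+\theta\tr(T\tp A_{\bc}T'Q)-2k\mu\theta^2n .
\]
Also $\bE[\bU\tp D_n\bU']=\theta\tr(D_nQ)$, and $-\bm\tp A_{\bc}\bm'\le\frac\mu2(\|\bm\|^2+\|\bm'\|^2)$. Together with \eqref{last}, this shows that the expected score is at most
\[
-\theta\tr\big[(T\tp A_{\bc}T'-D_n)Q\big]+6k\mu\theta^2n .
\]
For the matrix $Q$ of Lemma \ref{rigid}, this is at most $-\theta\epsilon n+6k\mu\theta^2n=-k\mu\theta^2n\le-\tau n$, which proves \eqref{no}.

\medskip
\noindent\textbf{Step 4: The channel}

Choose positive integers $\Gamma\ge\max|g|$ and $q\ge4\Gamma/\tau$. The states are uniform on $\cS$, and $\cX=[q]\times\cX_0$. The component in $[q]$ is the \emph{tag}. For $v,v'\in\cV=\cS\times\cX$, let
\[
\Delta(v,v')=\begin{cases}\Gamma+g(v,v')&\text{if the tags differ,}\\0&\text{if the tags are equal.}\end{cases}
\]
Then $0\le\Delta\le\Gamma+g\le2\Gamma$.

Let $\cY$ be the set of subsets of $\cV$ of size one or two, and let $L_0=\lceil\log(|\cS||\cY|)\rceil$. Choose an integer $\beta\ge2(K+2L_0)/\tau$ for which $\beta\Delta$ is integer-valued. Define
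\[
W(y|v)=\frac1{|\cY|}\begin{cases}2^{-\beta\Delta(v,v')}&\text{if }y=\{v,v'\},\ v'\ne v,\\2^{-4\beta\Gamma}&\text{if }v\notin y,\end{cases}
\]
and give the remaining probability, which is at least $1/|\cY|$, to $y=\{v\}$. All entries are positive and rational. For all $v,v'$,
\begin{equation}\label{real}
W(\{v,v'\}|v)\ge\frac{2^{-\beta\Delta(v,v')}}{|\cY|},\qquad
\sum_y\sqrt{W(y|v)W(y|v')}\le|\cY|\,2^{-\beta\Delta(v,v')}.
\end{equation}
For the second inequality with $v\ne v'$, note that every $y\ne\{v,v'\}$ omits $v$ or $v'$, and so contributes at most $2^{-2\beta\Gamma}$. Finally, let
\[
E^*=\beta(\Gamma-\tau)+L_0 .
\]
The channel and $E^*$ are computable from $\mathsf M$ and $K$.

\medskip
\noindent\textbf{Step 5: The error exponents}

Suppose that $\mathsf M$ does not halt, and take any code with two messages. Dropping the tags gives two maps $\Phi,\Phi'$. By \eqref{no}, there are state sequences $\bs,\bs'$ for the two messages whose letters satisfy $\sum_i\Delta(v_i,v_i')\le(\Gamma-\tau)n$. The output sequence with $y_i=\{v_i,v_i'\}$ is decoded wrongly for at least one of the messages. By \eqref{real},
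\[
P_{\rm e}(n,2)\ge\tfrac12\,(|\cS||\cY|)^{-n}\,2^{-\beta(\Gamma-\tau)n},
\]
so $E_2\le E^*$.

Suppose that $\mathsf M$ halts, and take $N$ and $\Phi$ from \eqref{yes}. By ignoring fewer than $N$ channel uses, we may assume that $n$ is a multiple of $N$. By the Gilbert-Varshamov bound, for all small $R>0$ and large $n$ there are $M=\lceil2^{nR}\rceil$ words in $[q]^{n/N}$, any two of which agree in at most a fraction $2/q$ of the positions. To send such a word, use its $i$-th letter as the tag throughout the $i$-th block of length $N$, and obtain the rest of the input by applying $\Phi$ to the states of that block.

Consider two different messages, with arbitrary state sequences. By \eqref{yes}, each block in which their tags differ contributes exactly $\Gamma N$ to $\sum_i\Delta(v_i,v_i')$. So this sum is at least $\Gamma(1-2/q)n\ge(\Gamma-\tau/2)n$. Let the decoder maximize $W(\by|f(m,\bs),\bs)$ over the pairs $(m,\bs)$. The union-Bhattacharyya bound and \eqref{real} give
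\[
P_{\rm e}(n,M)\le M\,(|\cS||\cY|)^n\,2^{-\beta(\Gamma-\tau/2)n}.
\]
Letting $R\downarrow0$, we get $E(0^+)\ge\beta(\Gamma-\tau/2)-L_0\ge E^*+K$. This completes the proof of Theorem \ref{T3}. \qed

\section*{Appendix A - Proofs of Lemmas \ref{hat} and \ref{fkn}}

\subsection*{Proof of Lemma \ref{hat}}

Draw the words $\phi(\alpha)$ independently and uniformly. Say that $\alpha$ \emph{misses} $\beta$ if $\phi(\alpha)_i\ne\beta_i$ for all $i$. The probability that $\nu+1$ given distinct words $\alpha$ all miss a given $\beta$ is
\[
(1-1/q)^{\nu^2(\nu+1)}\le\exp\{-\nu^2(\nu+1)/q\}\le q^{-2\nu(\nu+1)}.
\]
There are at most $q^{\nu^2+\nu(\nu+1)}<q^{2\nu(\nu+1)}$ ways to choose $\beta$ and the words. So there is a $\phi$ for which every $\beta$ is missed by at most $\nu$ words. List the words that miss $\beta$, and let $\psi(\beta)_i$ be the $i$-th letter of the $i$-th word in the list, or an arbitrary letter if there is no such word. If $\alpha$ misses $\beta$, then it is the $i$-th word for some $i$, and $\psi(\beta)_i=\alpha_i$. \qed

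\subsection*{Proof of Lemma \ref{fkn}}

We use the following form of the Friedgut-Kalai-Naor theorem \cite{FKN}, \cite[Section 2.5]{OD}. If $h''$ takes values in $\{\pm1\}$ and its linear part satisfies $\|t''\|^2\ge1-\eta$, then there is a signed unit vector $\xi$ with $\pr\{h''(\bU)\ne\xi\tp\bU\}=O(\eta)$. By Parseval's identity, this gives $\|t''-\xi\|^2=O(\eta)$. All implied constants are absolute.

Let $h''(\bu)=\operatorname{sgn}(t\tp\bu)$, with the value 1 when $t\tp\bu=0$. Then
\[
t\tp t''=\bE|t\tp\bU|\ge\bE[h'(\bU)\,t\tp\bU]=t\tp t'=1-\delta .
\]
The vectors $t,t',t''$ have norm at most 1. It follows that their squared norms are at least $1-2\delta$, and that $\|t-t'\|^2$ and $\|t-t''\|^2$ are at most $2\delta$. The theorem then gives $\xi$ with $\|t-\xi\|^2=O(\delta)$ and $\|t'-\xi\|^2=O(\delta)$. Since $|h|\le1$ and $\xi\tp\bU=\pm1$,
\[
\|t-\xi\|_\infty\le\bE|h(\bU)-\xi\tp\bU|=1-t\tp\xi=\tfrac12\big(\|t-\xi\|^2+1-\|t\|^2\big)=O(\delta),
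\]
and the same holds for $t'$. \qed

\section*{Appendix B - Proof of Lemma \ref{rigid}}
\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}

Assume, to the contrary, that
\begin{equation}\label{hyp}
\tr\big[(T\tp A_{\bc}T'-D_n)Q\big]\le\epsilon n\quad\text{for every signed permutation matrix }Q .
\end{equation}
We construct an action on $[n]$ in which fewer than $\lambda n$ points fail. Write $A_{\bc}=A^{\rm d}+A^{\rm o}$ for the diagonal and off-diagonal parts. The diagonal entries are at least $GH$, and the row sums of $A^{\rm o}$ are at most $b$.

\subsection*{Step 1: Rounding}

For $\rho\in[n]\times\cP$, let $t_\rho,t'_\rho$ be the corresponding rows of $T,T'$, written as column vectors. Let $\delta_\rho=1-t_\rho\tp t'_\rho\ge0$ and $\delta=\sum_\rho\delta_\rho$. Let $\xi_\rho$ be the signed unit vector given by Lemma \ref{fkn}, and let $\Pi$ be the matrix with rows $\xi_\rho\tp$. Expanding around $\xi_\rho$ and $\xi_{\rho'}$, and using the maximum norm for the two linear terms and the Euclidean norm for the quadratic term,
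\[
\big|(t'_{\rho'})\tp Qt_\rho-\xi_{\rho'}\tp Q\xi_\rho\big|\le\frac C3\big(\delta_\rho+\delta_{\rho'}+\sqrt{\delta_\rho\delta_{\rho'}}\big)\le\frac C2(\delta_\rho+\delta_{\rho'}).
\]
Hence every symmetric matrix $A'$ with row sums at most $\mu'$ satisfies
\begin{equation}\label{round}
\big|\tr\big[(T\tp A'T'-\Pi\tp A'\Pi)Q\big]\big|\le C\mu'\delta .
\end{equation}
By \eqref{hyp} and \eqref{round}, the integer matrix $\Xi=\Pi\tp A_{\bc}\Pi-D_n$ satisfies
\begin{equation}\label{Xi}
\tr(\Xi Q)\le\epsilon n+3CGH\delta\qquad\text{for every }Q .
\end{equation}

\subsection*{Step 2: Bounding the rounding error}

Call the column indices $\omega=(i',j)\in[n]\times\{0,1\}$ \emph{variables}, and call $j$ the track of $\omega$. Say that the row $(i,p)$ \emph{reads} $\omega$ if $\Pi_{(i,p),\omega}\ne0$. Each row reads exactly one variable. Let $n_p(\omega)$ be the number of $i$ for which $(i,p)$ reads $\omega$. The matrix $\Pi\tp A^{\rm d}\Pi-D_n$ is diagonal, with entries
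\begin{equation}\label{diag}
\sum_pn_p(\omega)a_p-d_j ,
\end{equation}
which are multiples of $G$. Let $J_0$ be the set of variables for which \eqref{diag} is nonzero.

For $\omega\notin J_0$, we claim that $n_p(\omega)=1$ for the ports on the track of $\omega$, and $n_p(\omega)=0$ for the others. Indeed, $kH\le d_j/G<(k+1)H$, and a sum of at most $k$ of the numbers $(k+1)^{\iota(p)}$ is less than $H$. This forces $\sum_pn_p(\omega)=k$. The claim then follows from the uniqueness of expansions in base $k+1$.

There are $2kn$ rows and $2n$ variables. So for every set $J\supseteq J_0$ of variables,
\begin{equation}\label{count}
\text{exactly }k|J|\text{ rows read a variable in }J .
\end{equation}
The matrix $A^{\rm o}$ links only ports on different tracks. Hence the diagonal of $\Pi\tp A^{\rm o}\Pi$ vanishes outside $J_0$, and by \eqref{count}, the absolute values of its diagonal entries sum to at most $bk|J_0|$.

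In \eqref{Xi}, take $Q$ diagonal, with the signs of \eqref{diag} on $J_0$. This gives $(G-bk)|J_0|\le\epsilon n+3CGH\delta$. Since $G-bk\ge G/2\ge1$,
\begin{equation}\label{J0}
|J_0|\le\epsilon n+6CH\delta .
\end{equation}
Next, $\tr(T\tp A^{\rm d}T')\le\tr D_n-GH\delta$, and by \eqref{round}, $\tr(T\tp A^{\rm o}T')\le bk|J_0|+Cb\delta$. Taking $Q$ to be minus the identity in \eqref{hyp}, and then using \eqref{J0}, we obtain
\[
GH\delta\le\epsilon n+bk|J_0|+Cb\delta\le2bk\epsilon n+7CbkH\delta .
\]
Since $G=9Cbk$, it follows that $CH\delta\le\epsilon n$. Therefore
\[
|J_0|\le7\epsilon n,\qquad\tr(\Xi Q)\le4G\epsilon n\quad\text{for every }Q .
\]

Choose a maximal set of nonzero entries of $\Xi$ that lie in distinct rows and distinct columns. Extend their locations to a permutation, and choose the signs of $Q$ so that $\tr(\Xi Q)$ is the sum of the absolute values of the entries in these locations. Since $\Xi$ is an integer matrix, the set has at most $4G\epsilon n$ elements. Let $J$ consist of $J_0$ and all the row and column indices of these entries. Then $|J|\le9G\epsilon n$, and by maximality,
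\begin{equation}\label{zero}
\Xi_{\omega,\omega'}=0\qquad\text{for all }\omega,\omega'\notin J .
\end{equation}

\subsection*{Step 3: Extracting an action}

Fix a port $p=(w,j)$. Every variable $(i',j)\notin J$ is read by exactly one row of the form $(i,p)$. So there is a permutation $\pi_{w,j}$ of $[n]$ such that $\pi_{w,j}i=i'$ for all such pairs. Let
\[
\sigma_{w,j}=\pi_{e,j}^{-1}\pi_{w,j}.
\]
In particular, $\sigma_{e,j}$ is the identity. Call $i\in[n]$ \emph{clean} if none of the rows $(i,p)$ reads a variable in $J$. By \eqref{count}, all but at most $k|J|\le9kG\epsilon n<\lambda n$ points are clean.

Let $\omega,\omega'\notin J$ lie on tracks 0 and 1, respectively. By \eqref{B},
\[
\Xi_{\omega,\omega'}=\sum_r3^r(\alpha_r-\beta_r),
\]
where
\[
\alpha_r=\sum_{i:\,c_i\in\Lambda_{1,r}}\Pi_{(i,(w_r,0)),\omega}\,\Pi_{(i,(w'_r,1)),\omega'},\qquad
\beta_r=\sum_{i:\,c_i\in\Lambda_{2,r}}\Pi_{(i,(e,0)),\omega}\,\Pi_{(i,(h_r,1)),\omega'}.
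\]
Each of these sums has at most one nonzero term, so $|\alpha_r-\beta_r|\le2$. By \eqref{zero}, the first nonzero difference would have to be divisible by 3. Hence $\alpha_r=\beta_r$ for all $r$.

Now let $i$ be clean, and let $(w,w',h,\Lambda_1,\Lambda_2)$ be a rule, with number $r$, such that $c_i\in\Lambda_1$. Take $\omega=(\pi_{w,0}i,0)$ and $\omega'=(\pi_{w',1}i,1)$. Then $\alpha_r\ne0$, so $\beta_r\ne0$. Thus there is $i'$ with $c_{i'}\in\Lambda_2$, $\pi_{e,0}i'=\pi_{w,0}i$ and $\pi_{h,1}i'=\pi_{w',1}i$. In other words,
\begin{equation}\label{rule}
c_{\sigma_{w,0}i}\in\Lambda_2\qquad\text{and}\qquad\sigma_{w',1}i=\sigma_{h,1}\sigma_{w,0}i .
\end{equation}

Define an action by $\sigma(h)=\sigma_{h,1}$ for each generator $h$. Fix a clean $i$, with color $c_i=(F,\kappa,\kappa')$, and apply \eqref{rule} to the three kinds of rules.
\begin{itemize}
\item By (R1), $\sigma_{w,1}i=\sigma_{w,0}i$ for all $w\in\Omega$, and the label $\kappa_w$ in the color of this point equals the label $\kappa'_w$ in $c_i$.
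\item By (R2), it follows that $\sigma_{hw,1}i=\sigma(h)\sigma_{w,1}i$ whenever $w,hw\in\Omega$. Replacing $w$ by $h^{-1}w$ gives the same identity for the inverses of the generators. Induction on the length of $w$ now gives $\sigma_{w,1}i=\sigma(w)i$ for all $w\in\Omega$.
\item By (R3), $\sigma(w)i=i$ for all $w\in F$.
\end{itemize}
Conversely, if $\sigma(w)i=i$, then the first item shows that $\kappa_w=\kappa'_w$ in $c_i$, so $w\in F$ by the definition of a color. Hence $\{w\in\Omega:\sigma(w)i=i\}=F\in\cF$.

Every clean point therefore passes, and fewer than $\lambda n$ points fail. This contradicts Theorem A, and proves the lemma. \qed

\end{document}
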